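\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\mc}{\mathcal}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}

\title{Torelli Theorems for Finite Jacobians of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
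The usual Torelli theorem for graphs recovers a matroid from a real torus with a flat metric. We show that for minimally $2$-connected graphs the torus and metric can be discarded: the finite Jacobian, with its theta divisor as a bare subset, determines the matroid. This applies to every $2$-connected graph of genus at least two once its edges are subdivided, and can fail before subdivision. If the singular locus of the theta divisor is also marked, the finite Jacobian determines almost every simple graph up to isomorphism.
\end{abstract}

\maketitle

\section{Overview}

In the divisor theory of a graph $G$ of genus $g$, the Jacobian is a finite abelian group $\Jac(G)$, and the theta divisor $\Theta(G)$ is the finite set of effective classes of degree $g-1$. Up to translation, $\Theta(G)$ is a subset of $\Jac(G)$. The literal Torelli problem asks what this group and this subset know about $G$. The graph Torelli theorem of Caporaso--Viviani and Su--Wagner \cite{CV,SW} starts instead from a real torus with a metric. So does Griffith's study of the discrete theta divisor \cite{Griffith}, which prompted this paper. Here we work with the finite data alone. Our main result is Theorem \ref{main}, which gives the following.

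\begin{theorem*}
Let $G$ be a minimally $2$-connected graph of genus at least two, and let $H$ be any $2$-edge connected graph. There is a group isomorphism $\Jac(G)\to\Jac(H)$ carrying $\Theta(G)$ onto a translate of $\Theta(H)$ if and only if $G$ and $H$ have isomorphic matroids. Every such group isomorphism is the restriction of an isometry of the Jacobian tori.
\end{theorem*}

Any $2$-connected graph becomes minimally $2$-connected when each edge is subdivided at least once. Hence the matroid of \emph{every} $2$-connected graph of genus at least two is determined by the finite Jacobian and theta divisor of its $k$-fold subdivision, for each $k\geq 2$. For $k=1$ this is false.

The theta divisor depends only on the matroid, up to translation. To see the graph itself we also mark its singular locus $\Sigma(G)$, the set of classes of degree $g-1$ and positive rank. The following is Theorem \ref{dense}.

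\begin{theorem*}
Let $G$ be a simple graph on $n\geq2$ vertices, any two of which have at least $4\sqrt n$ common neighbors. Then $\Jac(G)$, $\Theta(G)$ and $\Sigma(G)$ determine $G$ up to isomorphism among all $2$-edge connected graphs. In particular, this holds for almost every simple graph.
\end{theorem*}

Section \ref{history} describes earlier work, and Section \ref{background} fixes notation. Section \ref{rulings} is the core of the paper. There we single out certain elements of $\Jac(G)$, called \emph{rulings}, by a condition involving only the group law and $\Theta(G)$, and we prove a structure theorem for them on an arbitrary graph. In Section \ref{metric} we use rulings to rebuild the torus and its metric. Section \ref{singular} treats the singular locus and is independent of the two sections before it. Section \ref{applications} contains counterexamples, an application to N\'eron models, and the case we leave open.

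\section{History and Motivation}\label{history}

The classical Torelli theorem says that a compact Riemann surface $X$ is determined by its Jacobian and theta divisor. One constructive proof uses the singular locus. Welters \cite{Welters} showed that in genus at least five, the translations carrying $\operatorname{Sing}\Theta$ into $\Theta$ form the surface $X-X$.

The group $\Jac(G)$ is also known as the sandpile or critical group, and occurs as the component group of a N\'eron model \cite{Raynaud}. Baker and Norine \cite{BN} proved Riemann--Roch and Abel--Jacobi theorems for it. By itself it is too coarse for a Torelli theorem, as Caporaso points out in \cite[\S5]{Caporaso}. The established remedy is to pass to the lattice of integral flows, or equivalently to the flat torus in which $\Jac(G)$ sits. Bacher, de la Harpe and Nagnibeda \cite{BHN} raised the Torelli problem for this lattice, and it was solved in \cite{CV,SW}. Griffith \cite{Griffith} considered isometries of tori which also preserve a based discrete theta divisor, with the aim of lifting them to graph isomorphisms. We adopt that paper's view of the theta divisor as a finite set, but use none of its results.

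The closest earlier theorem is due to Greene \cite{Greene}. He attaches a rational number, the $d$-invariant, to each element of a $\Jac(G)$-torsor. This number records a distance in the flat torus. Using Elkies's characterization of $\Z^n$, he shows that it determines the matroid of any $2$-edge connected graph. In tropical terms \cite{MZ}, Greene's data amount to the values of a normalized theta function at the integral points, while we know only which of those points lie on its corner locus. That is strictly less information (Example \ref{triangles}), and we have no quadratic form to begin with. Other reconstruction results start from the poset of quasistable divisors \cite{AP} or from $L$-functions of the graph \cite{LL}. We know of no earlier Torelli theorem for the finite group and its theta divisor alone.

The difficulty is wraparound. The complement of $\Theta(G)$ is the image of the lattice points inside a convex polytope. The finite group creates additive relations among these points which do not hold in the lattice, and it does not say which relations are the true ones. Sometimes there is no way to tell (Example \ref{exotic}). Our task is to recognize, inside the finite group, enough directions in which wraparound cannot occur.

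\section{Technical background}\label{background}

Graphs are finite, connected and loopless, and may have parallel edges. The \emph{genus} is $g=|E(G)|-|V(G)|+1$, and $M(G)$ is the graphic matroid. A graph is \emph{$2$-connected} if it has no cut vertex and no bridge. It is \emph{minimally $2$-connected} if deleting any edge destroys this property. A $2$-connected graph of genus at least two is minimal exactly when it is simple and no cycle has a chord \cite{Dirac,Plummer}.

An \emph{arc} $a$ is an edge with a direction. It has an origin $o(a)$, a target $t(a)$ and a reverse $a\op$. A \emph{cycle} $C$ is always simple and comes with a direction, and $|C|$ is its length. Two parallel edges form a cycle, but $a$ and $a\op$ do not.

Principal divisors are those of the form $\Delta f$, where $f\colon V(G)\to\Z$ and $\Delta f(v)=\sum_{o(a)=v}(f(v)-f(t(a)))$. We put $\Jac(G)=\Pic^0(G)$. Let $W_d(G)\subseteq\Pic^d(G)$ be the set of classes of effective divisors, and let $r$ be the Baker--Norine rank. Then
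\[\Theta(G)=W_{g-1}(G),\qquad \Sigma(G)=\{D\in\Pic^{g-1}(G): r(D)\geq1\}.\]
Classes of degree $g-1$ are \emph{special} if they lie in $\Theta(G)$, and \emph{nonspecial} otherwise.

\begin{defn}
A \emph{theta isomorphism} from $G$ to $H$ is a pair $(\varphi,\psi)$ consisting of a bijection $\varphi\colon\Pic^{g(G)-1}(G)\to\Pic^{g(H)-1}(H)$ and a group isomorphism $\psi\colon\Jac(G)\to\Jac(H)$, such that $\varphi(D+x)=\varphi(D)+\psi(x)$ and $\varphi(\Theta(G))=\Theta(H)$.
\end{defn}

We do not assume that the genera agree, or that $\psi$ respects any pairing.

An orientation $O$ has a divisor $c(O)=\sum_{a\in O}t(a)-\sum_v v$ of degree $g-1$. A total order on the vertices gives an acyclic orientation, in which each edge points to its later end.

\begin{theorem}[Baker--Norine \cite{BN}]\label{BN}\
\begin{enumerate}
\item We have $r(D)=-1$ if and only if $r(c(O)-D)\geq0$ for the orientation $O$ of some total order. The order may be chosen to start at any given vertex, with every other vertex having an earlier neighbor. In particular, the nonspecial classes are the classes of acyclic orientations.
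\item With $K$ the canonical divisor, $r(D)-r(K-D)=\deg D+1-g$.
\item On a $(k+1)$-edge connected graph, distinct effective divisors of degree $k$ are inequivalent.
\end{enumerate}
\end{theorem}

A \emph{cochain} is a real function $\omega$ on arcs with $\omega(a\op)=-\omega(a)$. An example is $df(a)=f(t(a))-f(o(a))$. Cochains form a Euclidean space in which each arc is a unit vector, and we identify a cycle with the sum of its arcs. The cycles generate the lattice $\Lambda$ of integral flows. Let $\pi$ be the orthogonal projection onto $\Lambda\otimes\R$. Its kernel consists of the $df$. The vectors $h_a=\pi(a)$ generate the dual lattice $\Lambda^*$, with defining relations
\begin{equation}\label{relations}
h_{a\op}=-h_a,\qquad \sum_{o(a)=v}h_a=0 .
\end{equation}
The rule $h_a\mapsto t(a)-o(a)$ identifies $\Lambda^*/\Lambda$ with $\Jac(G)$ \cite{BHN}. We write $\bar y$ for the class of $y\in\Lambda^*$. The \emph{Jacobian torus} is $(\Lambda\otimes\R)/\Lambda$.

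\begin{theorem}[Caporaso--Viviani \cite{CV}, Su--Wagner \cite{SW}]\label{CV}
Two $2$-edge connected graphs have isometric flow lattices if and only if they have isomorphic matroids.
\end{theorem}

For an orientation $O$ put $[O]=\frac12\sum_{a\in O}h_a$. These points lie in the coset
\[\mc P=\{p:\ip p\lambda\equiv\tfrac12\ip\lambda\lambda \bmod \Z\text{ for all }\lambda\in\Lambda\}\]
of $\Lambda^*$. Reversing $a\in O$ subtracts $h_a$ from $[O]$ and $t(a)-o(a)$ from $c(O)$, so $[O]\mapsto c(O)$ extends to an isomorphism of torsors $\mc P/\Lambda\cong\Pic^{g-1}(G)$. For a cycle $C$ define the \emph{slack}
\[s_C(p)=\tfrac12|C|-\ip pC .\]
It is an integer on $\mc P$, and $s_C([O])$ counts the arcs of $C$ which oppose $O$. Let $\mc V$ be the polytope on which all slacks are nonnegative, and let $\mc N$ be the set of points of $\mc P$ in its interior. Both are symmetric about $0$. We add a subscript when the graph needs to be named.

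\begin{defn}
A nonzero $y\in\Lambda^*$ is \emph{unimodular} if $\ip yC\in\{0,\pm1\}$ for every cycle $C$.
\end{defn}

For example, $h_a$ is unimodular unless $a$ is a bridge. We will twice use the following standard fact about shortest paths. If $w$ is an integer function on arcs, with nonnegative sum on every cycle and on every pair $\{a,a\op\}$, then $df\leq w$ for some integer function $f$. The next lemma is a known description of the theta divisor (compare \cite{BHN,MZ,Backman}), in the form we need.

\begin{lemma}\label{voronoi}\
\begin{enumerate}
\item Write $\lambda\in\Lambda$ as a sum of cycles $C_1+\dots+C_k$, no two of which cross an edge in opposite directions. If $p$ and $p-\lambda$ lie in $\mc V$, then $\lambda$ takes values in $\{0,\pm1\}$ and $s_{C_i}(p)=0$ for all $i$. The polytope $\mc V$ is the Voronoi cell of $\Lambda$.
\item We have $\mc N=\{[O]:O\text{ acyclic}\}$. This set maps bijectively to the nonspecial classes, and every point of $\mc P\cap\partial\mc V$ has special class.
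\item If $p\in\mc N$ and $y$ is unimodular, then $p+y\in\mc V$. So $p+y\in\mc N$ if its class is nonspecial, and $p+y\in\partial\mc V$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p\in\mc V$ we have $\ip p\lambda\leq\frac12\sum|C_i|\leq\frac12\ip\lambda\lambda$, so $\mc V$ is the Voronoi cell. If also $p-\lambda\in\mc V$, then both inequalities are equalities. This gives (1).

Write $p\in\mc P\cap\mc V$ as $\pi\omega$, where $\omega$ has values in $\frac12+\Z$. Choose an integer function $f$ with $df\leq\frac12-\omega$. Then $\omega+df$ has values $\pm\frac12$, so $p=[O]$ for some $O$. All slacks are positive exactly when $O$ is acyclic. An interior point of $\mc V$ is congruent to no other point of $\mc V$, so (2) follows from Theorem \ref{BN}(1). For (3), all slacks at $p$ are at least one, and adding $y$ changes them by at most one.
\end{proof}

\section{Rulings of the discrete theta divisor}\label{rulings}

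Throughout this section the graphs are arbitrary.

\subsection{Definitions and the structure theorem}

\begin{defn}
Let $x\in\Jac(G)$. An \emph{$x$-run} of length $k\geq1$ is a sequence $D+x,\dots,D+kx$ of nonspecial classes such that $D$ and $D+(k+1)x$ are special. An \emph{$x$-gap} is defined in the same way, with special and nonspecial exchanged. Let $\sigma(x)$ be the least length of an $x$-run, or $\infty$ if there is none. We call $x$ a \emph{ruling} if $x\neq0$ and $\sigma(x)\geq2$.
\end{defn}

In other words, $x\neq0$ is a ruling when $(\Theta+x)\cap(\Theta-x)\subseteq\Theta$. All of these notions are preserved by theta isomorphisms. Our goal is the following.

\begin{theorem}\label{structure}
For every ruling $x$ there is a unique pair $(j,y)$, with $j$ a positive integer and $y$ unimodular, such that $x=j\bar y$ and $\sigma(\bar y)\geq2j$.
\end{theorem}

If $y$ is unimodular, Lemma \ref{voronoi}(3) shows that $\bar y$-runs exist, and that a run of length $k$ lifts to points
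\begin{equation}\label{lift}
q,\ q+y,\ \dots,\ q+(k-1)y\in\mc N,\qquad q-y,\ q+ky\in\partial\mc V.
\end{equation}

We need one way to show that a class is a ruling, and one way to show that it is not.

\begin{lemma}\label{necklace}
Let $y$ be unimodular. Suppose there are $m\geq2$ distinct vertices which every cycle $Z$ with $\ip yZ=1$ visits in the same cyclic order. Then $\sigma(\bar y)\geq m-1$.
\end{lemma}

\begin{proof}
Take a run as in \eqref{lift}, with $q=[O]$. A cycle $Z_-$ with slack zero at $q-y$ has $\ip y{Z_-}=-1$ and $s_{Z_-}(q)=1$. A cycle $Z_+$ with slack zero at $q+ky$ has $\ip y{Z_+}=1$ and $s_{Z_+}(q)=k$. These cycles visit the $m$ vertices in opposite orders, so their arcs can be regrouped into $m$ closed walks. Since $O$ is acyclic, each walk has an arc opposing $O$. Hence $k+1\geq m$.
\end{proof}

If $\eps$ is a cochain with values in $\{0,\pm1\}$, call an arc \emph{rising} if $\eps(a)=1$ and \emph{flat} if $\eps(a)=0$.

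\begin{lemma}\label{obstruction}
Let $\xi\in\Lambda^*$, and let $\eps$ be a cochain with values in $\{0,\pm1\}$ and $\pi\eps=2\xi$. Let $C_1,C_2$ be cycles whose arcs are all rising or flat. Suppose that the flat arcs of $C_1$, together with the reverses of the flat arcs of $C_2$, form an orientation of a forest. Then $\bar\xi$ is not a ruling.
\end{lemma}

\begin{proof}
Extend the oriented forest to an acyclic orientation of all the flat edges. Complete this to an orientation $O_+$ using the rising arcs, and to an orientation $O_-$ using their reverses. Then $[O_+]-[O_-]=2\xi$, so the midpoint $p=[O_-]+\xi$ lies in $\mc P$. A cycle directed in both $O_+$ and $O_-$ would be flat, so there is none. Every slack at $p$ is therefore positive, and $p\in\mc N$. But $O_+$ contains $C_1$, and $O_-$ contains the reverse of $C_2$. So $p+\xi$ and $p-\xi$ both lie in $\partial\mc V$.
\end{proof}

\subsection{Proof of the structure theorem}

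The idea is to choose $\eps$ so that its rising arcs end at as few vertices as possible. Linear programming duality then either supplies the two cycles of Lemma \ref{obstruction}, or shows that these vertices cut the graph into a ring of pieces. Such rings are the generalized circuits which occur in the proof of Whitney's $2$-isomorphism theorem \cite{Truemper}.

\begin{proof}[Proof of Theorem \ref{structure}]
We first prove uniqueness. Given $(j,y)$, take a run as in \eqref{lift}. By symmetry and convexity $\frac{k+1}2y\in\mc V$. Since $k+1>2j$, the point $jy$ is interior to $\mc V$. It is therefore the only lift of $x$ in $\mc V$, and $j$ is its largest pairing with a cycle.

For existence, choose a lift $\xi\in\Lambda^*\cap\mc V$ of $x$, and an integer cochain $\omega$ with $\pi\omega=\xi$.

\emph{Step 1: a linear program.} Over pairs of functions $f^+,f^-$ on the vertices, minimize $\sum_v(f^+(v)-f^-(v))$ subject to
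\[0\leq f^+(v)-f^-(v)\leq1,\qquad 2\omega(a)+f^-(t(a))-f^+(o(a))\leq0\]
for all vertices $v$ and arcs $a$. Because $\xi\in\mc V$, there is an $f^+$ with $df^+\leq1-2\omega$. Taking $f^-=f^+-1$ shows that the program is feasible. Each constraint bounds a difference of two variables, so the constraint matrix is totally unimodular. Hence the program and its dual have integral optimal solutions \cite[Chapter 19]{Schrijver}. Fix such solutions, and put
\[\eps=2\omega+df^+,\qquad S=\{v:f^+(v)-f^-(v)=1\}.\]
The arc constraints say that $\eps(a)\leq 1_S(t(a))$. So $\eps$ has values in $\{0,\pm1\}$, and every rising arc ends in $S$. Also $\pi\eps=2\xi\neq0$, so $S$ is nonempty. Call an arc \emph{tight} if $\eps(a)=1_S(t(a))$. This means that it is rising, or that it is flat and ends outside $S$.

Let $\mu(a)\geq0$ be the dual variable of the constraint at $a$. Let $\mu_0(v),\mu_1(v)\geq0$ be those of the lower and upper bounds at $v$. The dual equations are
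\[\sum_{t(a)=v}\mu(a)=\sum_{o(a)=v}\mu(a)=1+\mu_1(v)-\mu_0(v).\]
By complementary slackness, $\mu$ is a circulation on the tight arcs which passes at least once through each vertex of $S$, and at most once through each other vertex. Decompose it into cycles and pairs $\{a,a\op\}$. A pair of tight arcs $\{a,a\op\}$ avoids $S$. So $S$ is covered by tight cycles, no two of which share a vertex outside $S$.

\emph{Step 2: any two tight cycles meeting $S$ share a vertex outside $S$.} Suppose that $C_1$ and $C_2$ do not. List the flat arcs of $C_1$ and those of $C_2$. They all end outside $S$, so no two entries have the same target. If their edges contained a cycle or a repetition, the list would therefore contain a directed closed walk. All vertices of this walk lie outside $S$, so consecutive arcs belong to the same $C_i$. The walk is then all of $C_i$, which is impossible because $C_i$ meets $S$. Hence the listed edges are distinct and form a forest. Lemma \ref{obstruction} now contradicts the assumption that $x$ is a ruling.

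It follows that a single tight cycle $C$ contains all of $S$. Summing $\eps$ along $C$ gives $|S|=2j$, where $j=\ip\xi C$.

\emph{Step 3: splitting the vertices of $S$.} Form a graph $G'$ by replacing each $s\in S$ with two vertices $s^-,s^+$, joined by a new arc $s^-\to s^+$ called a \emph{link}. Write $v^+=v$ for $v\notin S$. A rising arc from $u$ to $v$ now joins $u^+$ to $v^-$, and a flat edge $uv$ joins $u^+$ to $v^+$. For a closed walk in $G'$, the signed number of links it crosses equals the sum of $\eps$ over its image in $G$. In particular, this number is even.

The cycle $C$ lifts to a cycle $C'$ which crosses every link forwards. Deleting the links cuts $C'$ into $2j$ segments. We claim that no path avoiding the links joins two different segments.

Suppose otherwise, and let $P$ be a shortest such path. Its interior avoids $C'$, and so contains no split vertex. Let $u,w\in V(G)$ be the images of its ends. If $u=w$, then $P$ and one link form a closed walk, contrary to evenness. So in $G$ the union $C\cup P$ consists of three internally disjoint paths between $u$ and $w$. Call an end \emph{low} if $P$ ends at its copy with a minus sign. Let $T\subseteq S$ be the set of vertices reachable from low ends along rising arcs, including the low ends themselves.

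Suppose first that $T$ contains an end which is not low. Say $u$ is low, $w$ is not, and $Q$ is a path of rising arcs from $u$ to $w$. When $P$ is traversed from $w$ to $u$, its last arc is rising, and its other arcs are flat and end outside $S$. So $Q$ followed by $P$ is a tight cycle. It meets $C$ only in $S$, contrary to Step 2.

Therefore the vertices of $P$ which lie in $T$ are exactly its low ends. Put $\eps'=\eps-d1_T$. No rising arc leaves $T$, so $\eps'$ has values in $\{0,\pm1\}$ and is nonnegative on the rising arcs of $\eps$. The flat arcs of $C$ end outside $T$, so $\eps'\geq0$ along all of $C$. By construction $\eps'$ vanishes along $P$. Let $C_1$ follow $C$ from $u$ to $w$ and return along $P$. Let $C_2$ follow $C$ from $w$ to $u$ and return along $P$. The ends of $P$ lie in different segments, so $\eps'$ has positive sum on each $C_i$. Each of the two parts of $C$ thus contains an arc with $\eps'=1$, and the $\eps'$-flat edges of $C\cup P$ form a forest. The cycles $C_1$ and $C_2$ share only $P$, which they traverse in opposite directions. Lemma \ref{obstruction}, applied to $\eps'$, gives a contradiction. This proves the claim.

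\emph{Step 4: conclusion.} By the claim, deleting the links from $G'$ leaves $2j$ components, which the links join in a ring. A cycle $Z$ of $G$ lifts to a cycle of $G'$. The lift either crosses no link or goes once around the ring. Hence $\ip\xi Z\in\{0,\pm j\}$, and $y=\xi/j$ is a unimodular element of $\Lambda^*$. The cycles with $\ip yZ=1$ all visit $S$ in the same cyclic order, so $\sigma(\bar y)\geq2j-1$ by Lemma \ref{necklace}. The middle term of a $\bar y$-run of length $2j-1$ would be an $x$-run of length one. So $\sigma(\bar y)\geq2j$.
\end{proof}

\subsection{Recognizing the primitive rulings}

\begin{defn}
A ruling $x$ is \emph{primitive} if $j=1$ in Theorem \ref{structure}. It is \emph{nondegenerate} if some $x$-gap has length at least two.
\end{defn}

Nondegeneracy is visibly preserved by theta isomorphisms. Primitivity refers to the lattice, so it needs an argument.

\begin{prop}\label{primitive}
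Let $(\varphi,\psi)$ be a theta isomorphism from $G$ to $H$, and let $x$ be a nondegenerate ruling of $G$. Then $x$ is primitive if and only if $\psi(x)$ is primitive.
\end{prop}

\begin{proof}
Identify the two groups and theta divisors. We use induction on the number $b(x)$ of $x$-gaps, which is the number of special $D$ with $D-x$ nonspecial. By symmetry, suppose that $x$ is primitive for $G$, but that its pair $(j,y)$ for $H$ has $j\geq2$.

Every $\bar y$-gap is preceded and followed by a run of length at least $2j$. So the special classes $D$ with $D-x$ nonspecial are exactly those among the first $j$ terms of a $\bar y$-gap. If all $\bar y$-gaps had length one, then $D+x$ would be nonspecial for every such $D$, and $x$ would be degenerate. Hence $\bar y$ is a nondegenerate ruling, and
\[b(x)=\sum_{\bar y\text{-gaps}}\min(j,\text{length})>b(\bar y).\]
Now $\bar y$ is primitive for $H$, so by induction it is the class of a unimodular vector $y'$ of $G$. Then $(j,y')$ is the pair of $x$ for $G$, which contradicts uniqueness.
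\end{proof}

\section{Recovering the metric and the main result}\label{metric}

\begin{lemma}\label{edges}
If $G$ is minimally $2$-connected of genus at least two, then each $\bar h_a$ is a primitive nondegenerate ruling.
\end{lemma}

\begin{proof}
The edge $e$ of $a$ has no parallel edge and is not a chord. By Menger's theorem, some third vertex $w$ separates its ends in $G\setminus e$. Every cycle through $a$ visits $o(a),t(a),w$ in this order, so $\sigma(\bar h_a)\geq2$ by Lemma \ref{necklace}. Thus $\bar h_a$ is a ruling with pair $(1,h_a)$.

Since $G$ is $2$-connected and not a cycle, there are three internally disjoint paths with common ends, one of which contains $e$. Direct that path along $a$, and the other two in the opposite sense. This gives two directed cycles $C,C'$ through $a$. Reversing $a$ makes this subgraph acyclic, so we can extend to an orientation $O$ of $G$ with $[O]-h_a\in\mc N$. The class of $[O]$ is special. Reversing all arcs of $C$ other than $a$ gives an orientation with point $[O]-C+h_a$, and this orientation contains the directed cycle $C'-C$. So the class of $[O]+h_a$ is special too, and there is a gap of length at least two.
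\end{proof}

An isometry $\Lambda_G\to\Lambda_H$ preserves $\mc P$ and $\mc V$, so it induces a theta isomorphism. Our main result is the converse.

\begin{theorem}\label{main}
Let $G$ be minimally $2$-connected of genus at least two, and let $H$ be $2$-edge connected. Every theta isomorphism $(\varphi,\psi)$ from $G$ to $H$ is induced by an isometry $\Lambda_G\to\Lambda_H$. In particular, one exists if and only if $M(G)\cong M(H)$.
\end{theorem}

\begin{proof}
\emph{Step 1: a linear lift.} By Lemma \ref{edges} and Proposition \ref{primitive}, each $\psi(\bar h_a)$ is a primitive ruling. Let $y_a\in\Lambda_H^*$ be its unimodular vector. Uniqueness gives $y_{a\op}=-y_a$. The map $\varphi$ induces a bijection $\Phi\colon\mc N_G\to\mc N_H$, and Lemma \ref{voronoi}(3) gives
\begin{equation}\label{step}
\Phi(q+h_a)=\Phi(q)+y_a\qquad\text{whenever }q,\ q+h_a\in\mc N_G .
\end{equation}
Since $G$ is simple, exchanging two consecutive vertices of a total order reverses at most one edge. Move a vertex $v$ from the last place to the first. This is a walk in $\mc N_G$ whose steps are the $h_a$ with $o(a)=v$, and it is closed by \eqref{relations}. So \eqref{step} gives $\sum_{o(a)=v}y_a=0$.

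There is therefore a homomorphism $L\colon\Lambda_G^*\to\Lambda_H^*$ with $Lh_a=y_a$. It lifts $\psi$, so $L\Lambda_G\subseteq\Lambda_H$. Extend it $\R$-linearly. Any two total orders are joined by consecutive exchanges, so $\Phi-L$ is constant on $\mc N_G$. Both $\mc N_G$ and $\mc N_H$ have centroid $0$, so $\Phi=L$. Thus $L$ induces $\varphi$. Let $L^*\colon\Lambda_H\to\Lambda_G$ be its adjoint.

\emph{Step 2: the image of a cycle.} Let $Z$ be a cycle of $G$. We show that $LZ$ is a sum of $k\geq1$ edge-disjoint cycles $C_i$, each with $L^*C_i=Z$.

Call a total order \emph{adapted} if the vertices of $Z$ occur consecutively and in their cyclic order. In the orientation of such an order, reverse the one edge which opposes $Z$. Let $\mc A\subseteq\partial\mc V_G$ be the set of points obtained in this way. Since $Z$ has no chords, rotating or reversing the block of vertices of $Z$ changes only edges of $Z$. Hence
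\[p-h_e\in\mc N_G\quad\text{and}\quad p-Z+h_e\in\mc N_G\qquad\text{for all }p\in\mc A\text{ and all arcs }e\text{ of }Z.\]
Applying $L$ and Lemma \ref{voronoi}(3), we find that $Lp$ and $Lp-LZ$ lie in $\partial\mc V_H$. We have $LZ\neq0$, since otherwise $Lp$ would be the midpoint of the interior points $Lp\pm y_e$. Fix a decomposition $LZ=C_1+\dots+C_k$ as in Lemma \ref{voronoi}(1). By that lemma the $C_i$ are edge-disjoint, and $s_{C_i}(Lp)=0$ for every $p\in\mc A$.

Let $F=L^*C_i$. This flow has values $F(a)=\ip{C_i}{y_a}\in\{0,\pm1\}$, and
\begin{equation}\label{support}
\ip Fp=\tfrac12|C_i|\ \text{ for }p\in\mc A,\qquad \ip Fq<\tfrac12|C_i|\ \text{ for }q\in\mc N_G .
\end{equation}
Taking $q=p-h_e$ shows that $F(e)=1$ for every arc $e$ of $Z$. Suppose $F\neq Z$. Then $F-Z$ is a nonzero flow using no edge of $Z$. As $Z$ has no chords, there is an arc $a$ with $F(a)=1$ whose target is not on $Z$. Choose an adapted order in which $t(a)$ comes immediately before $o(a)$; if $o(a)$ is on $Z$, we start the block at $o(a)$. The point $q\in\mc N_G$ of this order has the form $p-h_e$, so $\ip Fq=\frac12|C_i|-1$. Exchanging $t(a)$ and $o(a)$ gives $q+h_a\in\mc N_G$, which violates \eqref{support}. So $F=Z$.

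\emph{Step 3: $L$ is a similarity.} By Step 2, each cycle $Z$ is an eigenvector of $L^*L$, with eigenvalue its number $k$. The three cycles formed by three internally disjoint paths are pairwise independent and span a plane, so they have the same eigenvalue. Now build $G$ from a cycle by adding ears. The ends of each new ear lie on a common cycle of the preceding $2$-connected subgraph. By induction all cycles have the same eigenvalue, so $L^*L=k\cdot\mathrm{id}$ for a single positive integer $k$.

\emph{Step 4: $k=1$ and $L$ is onto.} For adjacent vertices $u,v$ of $H$, let $m_{uv}$ be the number of edges between them, and let $z_{uv}$ be the sum of $h_a$ over the arcs from $u$ to $v$. Consecutive exchanges show that the $z_{uv}$ generate the same group as the differences of points of $\mc N_H$. That group is $L\Lambda_G^*$. Since $\psi$ is onto, the classes of the divisors $m_{uv}(v-u)$ generate $\Jac(H)$. Principal divisors are also combinations of these divisors, so they generate $\Div^0(H)$. Consequently the multiplicities $m_{uv}$ across any cut of $H$ have greatest common divisor one.

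If $z_{uv}=0$, the edges between $u$ and $v$ would form a cut. They would then be a single bridge, which is excluded. So $z_{uv}\neq0$. As $z_{uv}$ lies in the image of $L$, there is a cycle $Z$ of $G$ with $\ip{z_{uv}}{LZ}\neq0$. We compute this number in two ways. The image of $L$ is orthogonal to all cycles of length two, because its generators are. So $LZ$ has the same value on all arcs from $u$ to $v$, and $\ip{z_{uv}}{LZ}=\pm m_{uv}$. On the other hand, the cycles $C_i$ of Step 2 have the same image under $L^*$, so they have the same pairing with $z_{uv}$. That pairing lies in $\{0,\pm1\}$, so $\ip{z_{uv}}{LZ}=\pm k$.

Thus every multiplicity equals $k$, which forces $k=1$. Now $H$ is simple, so the $z_{uv}$ generate $\Lambda_H^*$. Therefore $L$ is an isometry of $\Lambda_G^*$ onto $\Lambda_H^*$, and hence of $\Lambda_G$ onto $\Lambda_H$. The last assertion follows from Theorem \ref{CV}.
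\end{proof}

Let $G^{(k)}$ be the graph obtained by replacing each edge of $G$ with a path of $k$ edges.

\begin{cor}\label{subdivision}
Let $G$ be any $2$-connected graph of genus at least two, let $H$ be $2$-edge connected, and let $k\geq2$. There is a theta isomorphism from $G^{(k)}$ to $H^{(k)}$ if and only if $M(G)\cong M(H)$. If $G$ is $3$-connected, this holds if and only if $G\cong H$.
\end{cor}

\begin{proof}
Every edge of $G^{(k)}$ has an end of degree two, so $G^{(k)}$ is minimally $2$-connected. Its flow lattice is $\Lambda_G$ with the inner product multiplied by $k$, and likewise for $H$. Apply Theorems \ref{main} and \ref{CV}, and then Whitney's theorem \cite{Whitney}.
\end{proof}

\section{The singular locus and graph isomorphisms}\label{singular}

In this section $G$ is a simple graph on $n\geq2$ vertices, any two of which have at least $4\sqrt n$ common neighbors. Put $\tau=\sqrt n/2$. Necessarily $n>16$, so $n>5\tau$ and $g-1\geq n$.

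Let $U$ be a set of at most $n/2$ vertices. At least $4\sqrt n\,|U|(n-|U|)$ paths of length two join $U$ to its complement, and each edge leaving $U$ lies on at most $n$ of them. So at least $2\sqrt n\,|U|$ edges leave $U$. In particular $G$ is $4$-edge connected, and every cut with at most $n$ edges has a side with at most $\tau$ vertices.

Call $f\colon V(G)\to\Z$ \emph{small} if it is positive at no more than $\tau$ vertices and negative at no more than $\tau$ vertices.

\begin{lemma}\label{small}
Suppose $E$ and $E-\Delta f$ are effective of degree at most $n$. Then $f$ differs from a small function by a constant. If $f$ has more than $\tau$ zeros, then $f$ is small.
\end{lemma}

\begin{proof}
The number of edges leaving $U=\{f\geq k\}$ is at most $\sum_{v\in U}\Delta f(v)\leq n$. So $U$ or its complement has at most $\tau$ vertices. Take the largest $k$ with $|U|>\tau$. Then $f-k$ is small. The second claim holds because a small function takes each nonzero value at most $\tau$ times.
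\end{proof}

We can now prove the analogue of Welters's theorem.

\begin{prop}\label{welters}
An element $x\in\Jac(G)$ satisfies $\Sigma(G)+x\subseteq\Theta(G)$ if and only if it is the class of $u-v$ for some vertices $u,v$.
\end{prop}

\begin{proof}
The classes $u-v$ have this property by the definition of rank. Conversely, suppose $\Sigma+x\subseteq\Theta$. If $D$ has positive rank and degree at most $g-1$, then $D+x$ is an effective class. Indeed, otherwise Theorem \ref{BN}(1) gives an effective $F$ with $D+F+x$ nonspecial, although $D+F\in\Sigma$.

Identify sets of vertices with divisors, and let $\mathbf 1=V(G)$. If $I$ is an independent set, then $\mathbf 1-I$ has positive rank, since $\mathbf 1-I+\Delta1_v$ is effective and contains $v$ for each $v\in I$. So the class $\mathbf 1+x$ contains an effective divisor $E$, and $r(E-I)\geq0$ for every independent $I$.

There are finitely many small $f$ with $E-\Delta f\geq0$. This inequality is preserved by pointwise maxima, as usual for tropical linear systems. The maximum of two small functions has at least $n-4\tau>\tau$ zeros, so by Lemma \ref{small} there is a greatest such function $f_0$. Replace $E$ with $E-\Delta f_0$. Now every small $f$ with $E-\Delta f\geq0$ satisfies $f\leq0$, because $f+f_0$ is small by the same count.

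Let $B$ be the set of vertices where $E$ vanishes. Let $I$ contain one vertex from each component of the subgraph induced on $B$. Choose a small $f$ with $E-I-\Delta f\geq0$. Then $f\leq0$, and $W=\{f<0\}$ has at most $\tau$ elements. For $w\notin W$ we have
\[E(w)\geq I(w)+\#\{\text{neighbors of }w\text{ in }W\}.\]
So $I\subseteq W$, and any vertex of $B$ adjacent to $W$ lies in $W$. Hence $B\subseteq W$. If $B$ had two vertices, their common neighbors would give at least $4\sqrt n-\tau>\tau$ vertices with $E(w)\geq2$. But $E$ has degree $n$, so there are at most $|B|\leq\tau$ such vertices. Thus $|B|\leq1$, and $E-\mathbf 1$ has the form $u-v$.
\end{proof}

\begin{theorem}\label{dense}
Let $G$ be as above and let $H$ be any $2$-edge connected graph. Suppose $(\varphi,\psi)$ is a theta isomorphism from $H$ to $G$ with $\varphi(\Sigma(H))=\Sigma(G)$. Then $\psi$ or $-\psi$ is induced by a graph isomorphism $H\to G$.
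\end{theorem}

\begin{proof}
\emph{Step 1: embedding the vertices.} Fix $v_0\in V(H)$. By Proposition \ref{welters}, each $\psi(v-v')$ is the class of a difference of two vertices of $G$. Let $\rho_v$ be the difference representing $\psi(v-v_0)$. By Theorem \ref{BN}(3), applied to $H$ and to $G$, the $\rho_v$ are distinct and each $\rho_v-\rho_{v'}$ is equal to a difference of two vertices. So any two nonzero $\rho_v$ share their positive vertex or their negative vertex. Since $u-w$ and $u'-w'$ share neither when $u\neq u'$ and $w\neq w'$, either all share the positive vertex or all share the negative vertex. The involution $D\mapsto K-D$ preserves $\Theta$ and $\Sigma$, so we may assume the latter. We can then identify $V(H)$ with a set $U\subseteq V(G)$ in such a way that $\psi(v-v')=v-v'$.

\emph{Step 2: $U$ meets every edge of $G$.} Suppose $u_1u_2$ is an edge missing $U$. Start an order with $u_1,u_2$, and keep appending vertices which have at least two earlier neighbors. This reaches more than $\tau$ vertices. If it stopped early, at most $n$ edges would leave the set reached. Then at most $\tau$ vertices would remain, each of degree at most $\tau$, which is impossible. So we obtain a total order. Let $O$ be its orientation and $w$ its last vertex.

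The divisor $D=c(O)+u_1-w$ is effective and contains every vertex of $U$. It has rank zero, since $D-u_1\leq c(O)$. We have $D-v+v'\in\Theta(G)$ for all $v,v'\in U$, so $\varphi^{-1}(D)-v+v'$ is special for all vertices $v,v'$ of $H$. By Theorem \ref{BN}(1), each $\varphi^{-1}(D)-v$ is an effective class. So $\varphi^{-1}(D)\in\Sigma(H)$, a contradiction.

\emph{Step 3: $U=V(G)$ and the genera agree.} We first check that $U$ is rank-determining in the sense of Luo \cite{Luo}. That is, if $k\geq1$ and $r(D-F)\geq0$ for all effective $F$ of degree $k$ supported on $U$, then $r(D)\geq k$.

Let $k=1$, and suppose $r(D-u)=-1$ with $u\notin U$. Take an order for $D-u$ as in Theorem \ref{BN}(1), starting at $u$. Its second vertex $v$ is adjacent to $u$, so $v\in U$. Exchanging $u$ and $v$ adds $u-v$ to $c(O)$. Hence $r(D-v)=-1$, a contradiction. For $k>1$, induction gives $r(D-v)\geq k-1$ for all $v\in U$. We then apply the case $k=1$ to $D-F'$, for each effective $F'$ of degree $k-1$.

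Now let $D$ have degree $g-1-k$. By Riemann--Roch, $D+F$ is special for all effective $F$ of degree $k$ on $U$ exactly when $r(K-D)\geq k$, that is, when $D\in W_{g-1-k}(G)$. The same description holds on $H$. Hence $|W_{g(G)-1-k}(G)|=|W_{g(H)-1-k}(H)|$ for all $k\geq0$. Comparing the largest $k$ for which these sets are nonempty gives $g(G)=g(H)$. Taking $k=g-2$ gives $|V(G)|=|V(H)|$.

\emph{Step 4: the edges agree.} The two graphs now have the same vertices, the same principal divisors and the same number of edges. For a vertex $v$, write $\Delta_H1_v=\Delta_Gf$. This divisor is positive only at $v$, and $G\setminus v$ is connected, so $f$ attains its maximum only at $v$. Thus $\deg_Hv=\Delta_Gf(v)\geq\deg_Gv$. Summing over $v$ forces equality. After adding a constant, we have $f(v)=1$, $f=0$ on the neighbors of $v$ in $G$, and $f\leq0$ elsewhere. By Lemma \ref{small}, applied to $E=(\deg v)v$, the set $W=\{f<0\}$ has at most $\tau$ elements.

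If $W$ is empty, then $v$ has the same edges in both graphs. In general, for $w\notin W\cup\{v\}$, the number of edges $vw$ in $H$ is at most $1-\sum|f(w')|$, the sum being over the $G$-neighbors $w'$ of $w$ in $W$. Any two vertices of $W$ would have such a $w$ as a common neighbor. So if $W$ is nonempty, then $W=\{v'\}$ and $f(v')=-1$. In that case $H$ has $-\Delta_Gf(v')=\deg v'$ edges between $v$ and $v'$, so every edge of $H$ at $v'$ goes to $v$. Then $v'$ does not have the same edges in both graphs. Applying the same argument to $v'$ shows that every edge of $H$ at $v$ goes to $v'$. This is impossible, since $H$ is connected and $n>2$. Hence $H=G$.
\end{proof}

By Chernoff's inequality, the random graph $G(n,p)$ satisfies the hypothesis of this section with probability tending to one whenever $p\geq3n^{-1/4}$. The case $p=\frac12$ gives the statement about almost every graph.

\section{Applications, examples, and a question}\label{applications}

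\subsection{Examples}

The first example shows that Corollary \ref{subdivision} fails for $k=1$. It fails even if $\psi$ is required to preserve the \emph{monodromy pairing} on $\Jac(G)$. Up to sign, this is the $\mathbb Q/\Z$-valued form induced by the inner product, and it pairs $u-v$ with itself to give the effective resistance between $u$ and $v$.

\begin{example}\label{triangles}
Let $T(a,b,c)$ be a triangle whose sides have pairwise coprime multiplicities $a,b,c$. Its Jacobian has order $m=ab+bc+ca$. It has two nonspecial classes, and their difference is
\[\delta=a(v_2-v_3)\sim b(v_3-v_1)\sim c(v_1-v_2).\]
The quotient of the Jacobian by $\delta$ has order $\gcd(ab,bc,ca)=1$. So the Jacobian and theta divisor are $\Z/m$ and the complement of $\{0,1\}$. They depend only on $m$.

Thus $T(1,5,6)$ and $T(2,3,7)$, which both have genus $10$ and $m=41$, are theta isomorphic. Their matroids differ, and so by \cite{Greene} do their $d$-invariants.

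The pairing of $\delta$ with itself is $a^2(b+c)/m\equiv-abc/m$. Both $T(1,1,95)$ and $T(2,11,13)$ have $m=191$ and $abc\equiv95\pmod{191}$. So there is a theta isomorphism between them which preserves the pairing, although their genera differ.
\end{example}

The next example shows that even for simple graphs, a theta isomorphism need not come from an isometry.

\begin{example}\label{exotic}
Let $n\geq5$ be prime. Reducing coefficients identifies $\Pic^{g-1}(K_n)$ with the vectors in $(\Z/n)^n$ of sum zero, modulo constant vectors. The nonspecial classes are the vectors with distinct entries. Multiplication by $2$ is therefore a theta automorphism. It multiplies the monodromy pairing by $4$, so it is not induced by an isometry. The same happens for a cycle of length $n$, whose theta divisor is one point. This is why Theorem \ref{main} excludes genus one.
\end{example}

\subsection{Component groups of N\'eron models}

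Let $X$ be a curve of genus $g\geq2$ over a complete discretely valued field with algebraically closed residue field. Suppose $X$ has a regular semistable model whose special fiber has smooth rational components and a $2$-connected dual graph $G$. By Raynaud's theorem \cite{Raynaud}, $\Jac(G)$ is the component group of the N\'eron model of the Jacobian of $X$. Effective divisors on $X$ specialize to effective divisors on $G$, and by Hensel's lemma every effective divisor on $G$ arises in this way (see \cite{Baker}). So $\Theta(G)$ is the set of components met by the effective line bundles of degree $g-1$ on $X$.

A field extension of degree $k$ replaces $G$ with $G^{(k)}$. Corollary \ref{subdivision} therefore says that after \emph{any} extension of degree $k\geq2$, the component group and the set of components met by the theta divisor determine $M(G)$. They determine $G$ itself when $G$ is $3$-connected. If the stable model has smooth components and all its nodes have thickness at least two, then Theorem \ref{main} applies with no extension at all.

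\subsection{The remaining case}

We have not settled the Torelli problem for all simple graphs. The proof of Theorem \ref{structure} shows that a simple $3$-connected graph of genus at least two has no rulings, so our first method cannot reach it without subdivision. Our second method uses the singular locus. The counterexamples of Example \ref{triangles} depend on parallel edges, while Example \ref{exotic} shows that a general proof cannot simply lift every theta isomorphism to the torus.

\begin{question}
If two simple $2$-connected graphs are theta isomorphic, must their matroids be isomorphic?
\end{question}

\end{document}
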